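\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\F{{\mathbb F}}
\def\O{{\mathcal O}}
\def\m{{\mathfrak m}}
\newcommand{\f}{\varphi}
\newcommand{\Kb}{\overline{K}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\PGL}{PGL}

\title[Preimages Question via cancellation]
{Preimages Question on $\P^1\times\P^1$ via cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

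\begin{document}

\begin{abstract}
For a surjective self-morphism of $\P^1\times\P^1$ over a finitely generated
field of characteristic zero, Matsuzawa and Sano showed that the iterated
preimages of an invariant closed subscheme eventually acquire no new rational
points. We give a short elementary proof, which also covers points of bounded
degree. A comparison of degrees reduces the theorem to dynamical cancellation
on $\P^1$, and we prove the latter by a direct $p$-adic estimate. The same
argument recovers Zhong's extension to any product of projective lines.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\f\colon X\longrightarrow X$ be a surjective self-morphism of a projective
variety over a field $K$, and let $Y\subset X$ be a closed subscheme which is
invariant, meaning that $\f|_Y$ factors through $Y$. An orbit that enters $Y$
never leaves it. Matsuzawa, Meng, Shibata, and Zhang asked whether rational
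points can take arbitrarily long to enter
(\cite[Question 8.4(1)]{MMSZ}; see also \cite[Question 1.1]{BMS}).

\begin{question}[Preimages Question (PIQ)]
Suppose $K$ is a number field. Is the set
$\left(\f^{-s-1}(Y)\smallsetminus\f^{-s}(Y)\right)(K)$ empty for all
sufficiently large $s$?
\end{question}

Bell, Matsuzawa, and Satriano answered this for the map $g\times g$ on
$\P^1\times\P^1$ and the diagonal \cite[Theorem 3.1]{BMS}. That case is called
\emph{cancellation} on $\P^1$. The main theorem of Matsuzawa and Sano
\cite[Theorem 9.1]{MS} treats all $\f$ and $Y$ on $\P^1\times\P^1$. It is the
case $d=1$ of the following statement, of which we give a simple proof.

\begin{mainthm}[Theorem \ref{thm:P1P1}]\label{main:A}
Let $K$ be a finitely generated extension of $\Q$, let $\f$ be a surjective
$K$-endomorphism of $\P^1_K\times\P^1_K$, and let $Y$ be a $\f$-invariant closed
subscheme. For every $d\geq1$ there is $s_0\geq0$ such that
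\[
\left(\f^{-s-1}(Y)\smallsetminus\f^{-s}(Y)\right)(L)=\emptyset
\]
whenever $s\geq s_0$ and $L$ is an extension of $K$ of degree at most $d$.
\end{mainthm}

Here is the idea. The essential case is that of $\f=f\times g$ and an
irreducible curve $Y$ that is not a vertical line. If the orbit of $(x,y)$ meets
$Y$, we show that $Y$ contains a point $(x,y')$, \emph{with the same first
coordinate}, such that $g^n(y)=g^n(y')$ for some $n$ (Lemma \ref{lem:key}).
Then $y'$ has bounded degree over $K(x)$. Cancellation for $g$ allows us to
replace $n$ by a constant $N$, and so $\f^N(x,y)=\f^N(x,y')\in Y$.

With an induction on the dimension, this argument also gives the next result.
For $d=1$ it is due to Zhong \cite[Theorem 1.1 and Remark 1.2]{Zho}.

\begin{mainthm}[Theorem \ref{thm:P1r}]\label{main:B}
Theorem \ref{main:A} holds with $(\P^1_K)^r$ in place of $\P^1_K\times\P^1_K$,
for every $r\geq1$.
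\end{mainthm}

Let us compare this with the two earlier proofs known to us. The proof in
\cite{MS} studies $Y$ on $p$-adic bidiscs. It divides into five cases according
to the local behavior of $f$ and $g$, and it relies on Rivera-Letelier's
uniformization \cite{RL} and on a study of prime factorizations in algebras of
shrinking polydiscs. The proof in \cite{Zho} rests on the structure theory of
invariant subvarieties; for $\P^1\times\P^1$ it uses Pakovich's classification
of invariant curves \cite{Pak23}. It treats power, Chebyshev, and Latt\`es maps
separately, the last by the Manin--Mumford theorem, and it also needs the
cancellation theorem of \cite{BMS}, which is itself proved by uniformization.

Our proof needs no uniformization, no analysis in two variables, and no
classification of curves or maps. Cancellation is proved in full. Beyond basic
algebra and algebraic geometry, we quote only Cassels' embedding theorem and the
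finiteness of the number of extensions of bounded degree of $\Q_p$.

\begin{remark}
Several ingredients come from earlier work. Cancellation for points of bounded
degree, and the idea of applying it to PIQ, appear in
\cite[Proposition 2.7]{Zho}. Our proof of cancellation follows
\cite[Section 3]{BMS} in passing to a residue disc and to an attracting fixed
point, and differs in replacing uniformization by an elementary estimate. The
choice of a curve of least degree in Lemma \ref{lem:key} is close in spirit to
Pakovich's reduction of a semiconjugacy to a primitive one
\cite[Section 6]{Pak16}. Our main contribution is to observe that this choice
alone reduces PIQ to cancellation.
\end{remark}

\noindent
{\bf Notation.}

\begin{enumerate}
\item We fix an algebraic closure $\Kb$ of $K$. Only field-valued points matter
here, so we identify a closed subscheme with its set of $\Kb$-points.
Irreducibility is understood over $\Kb$.

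\item For a variety $X$ over $K$, we put
$X(K,d)=\{P\in X(\Kb)\mid [K(P):K]\leq d\}$.

\item For a self-map $g$, the $n$-th iterate is written $g^n$. Orbits are
forward orbits.

\item We say that \emph{PIQ holds for $(\f,Y)$ in degree $d$} if there is $s_0$
such that $\f^{s_0}(P)\in Y$ for every $P\in X(K,d)$ whose orbit meets $Y$.
Since $Y$ is invariant, this is equivalent to the conclusion of
Theorem \ref{main:A}.

\item A \emph{vertical line} in $\P^1\times\P^1$ is a curve $\{a\}\times\P^1$.
\end{enumerate}

\noindent
{\bf Organization of the paper.}

Section \ref{sec:cancel} establishes cancellation on $\P^1$.
Section \ref{sec:curve} contains the lemma on invariant curves.
The two are combined in Section \ref{sec:P1P1} to give Theorem \ref{main:A}.
Section \ref{sec:P1r} is a supplement, devoted to Theorem \ref{main:B}.

\section{Cancellation on \texorpdfstring{$\P^1$}{P1}}\label{sec:cancel}

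\begin{definition}
Let $g$ be a self-map of a set. Two points $a,b$ \emph{merge} under $g$ if
$g^n(a)=g^n(b)$ for some $n\geq0$. \emph{Cancellation holds for $g$ on a subset
$S$} if there is $N\geq0$ such that $g^N(a)=g^N(b)$ for all $a,b\in S$ that
merge.
\end{definition}

Neither notion changes when $g$ is replaced by an iterate, and $N$ may always be
increased. We begin with a disc.

\begin{lemma}\label{lem:disc}
Let $E$ be a finite extension of $\Q_p$, with ring of integers $\O$ and maximal
ideal $\m$. Let $G=\sum_{i\geq0}c_iz^i\in\O[[z]]$ be non-constant, with
$c_0\in\m$. Then cancellation holds for $G\colon\m\longrightarrow\m$ on $\m$.
\end{lemma}

\begin{proof}
For distinct $a,b\in\m$ we have
\[
\frac{G(a)-G(b)}{a-b}\equiv c_1 \pmod{\m}.
\]
If $c_1$ is a unit, then $G$ is injective and we can take $N=0$. Otherwise $G$
is a contraction of the complete metric space $\m$, so it has a fixed point.
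After conjugating by a translation, we may assume $G(0)=0$. Write
\[
G(z)=cz^eu(z),\qquad
c\in\O\smallsetminus\{0\},\quad e\geq1,\quad u\in1+c^{-1}z\O[[z]].
\]
With $|\cdot|$ denoting the $p$-adic absolute value, we have
\begin{equation}\label{eq:lip}
|u(a)-u(b)|\leq|a-b|/|c|\qquad(a,b\in\m).
\end{equation}
Put
\[
D=ce\,\m,\qquad U=1+e\,\m.
\]
Then $U$ is a subgroup of $\O^\times$ of finite index, say $N$. As $G$ is a
contraction fixing $0$, it maps $D$ into $D$, and some iterate maps $\m$ into
$D$. It therefore suffices to prove cancellation on $D$. By \eqref{eq:lip} with
$b=0$, we have $u(D)\subset U$. In particular $G$ preserves
$D^*=D\smallsetminus\{0\}$, so no point of $D^*$ merges with $0$.

We claim that
\begin{equation}\label{eq:inj}
a,b\in D^*,\quad a/b\in U,\quad G(a)=G(b)
\quad\Longrightarrow\quad a=b.
\end{equation}
If not, then $a/b=1+t$ with $0<|t|<|e|$, and $(1+t)^e=u(b)/u(a)$. Since
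$(1+t)^e-1\in et+t^2\O$ and $|u(a)|=1$, we obtain the contradiction
\[
|et|=|(1+t)^e-1|=|u(b)-u(a)|\leq|bt|/|c|<|et|.
\]

Now suppose $a,b\in D^*$ merge, and put $\rho_n=G^n(a)/G^n(b)$. From
$u(D)\subset U$ we get $\rho_{n+1}\in\rho_n^eU$, hence
$\rho_n\in\rho_0^{e^n}U$. Since $\rho_n=1$ for large $n$, the element $\rho_0$ is
a unit whose order in $\O^\times/U$ divides a power of $e$. This order is at
most $N$, so it divides $e^N$. Thus $\rho_n\in U$ for all $n\geq N$. For these
$n$, \eqref{eq:inj} shows that $\rho_{n+1}=1$ implies $\rho_n=1$. By descending
induction $\rho_N=1$, that is, $G^N(a)=G^N(b)$.
\end{proof}

To pass to finitely generated fields, we use two classical facts.

\begin{itemize}
\item[(F1)] If $K$ is finitely generated over $\Q$ and $\Sigma\subset K^\times$
is finite, then there are a prime $p$ and an embedding $K\hookrightarrow\Q_p$
taking $\Sigma$ into $\Z_p^\times$ \cite{Cas}.
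\item[(F2)] A finite extension of $\Q_p$ has only finitely many extensions of
each degree inside $\overline{\Q}_p$ \cite[II, \S5, Proposition 14]{Lang}.
\end{itemize}

\begin{proposition}[cf.\ {\cite[Theorem 3.1]{BMS}},
{\cite[Proposition 2.7]{Zho}}]\label{prop:cancel}
Let $K$ be a finitely generated extension of $\Q$, let
$g\colon\P^1_K\longrightarrow\P^1_K$ be a non-constant morphism, and let
$d\geq1$. Then cancellation holds for $g$ on $\P^1(K,d)$.
\end{proposition}

\begin{proof}
Write $g=[A:B]$ with coprime binary forms $A,B$ of the same degree. Apply (F1)
to their non-zero coefficients and their resultant, and extend the embedding to
$\Kb\hookrightarrow\overline{\Q}_p$. By (F2), there is a finite extension $E$ of
$\Q_p$ with $\P^1(K,d)\subset\P^1(E)$. We prove cancellation on $\P^1(E)$.

Let $\O$ and $\m$ be as in Lemma \ref{lem:disc}, and let $\F=\O/\m$. The
resultant is a unit, so $g$ extends to an endomorphism of $\P^1_\O$. It induces
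a self-map $\bar g$ of the finite set $\P^1(\F)$, compatible with reduction of
points. Replacing $g$ by an iterate, we may assume $\bar g^2=\bar g$ on this
set. If $a,b\in\P^1(E)$ merge, then $g(a)$ and $g(b)$ have the same reduction,
which is fixed by $\bar g$. Hence it suffices to prove cancellation on the
residue disc of each of the finitely many fixed points of $\bar g$.

Conjugating by an element of $\PGL_2(\O)$, we may assume that the disc is $\m$.
Then $g(z)$ is a quotient of two polynomials over $\O$, whose constant terms lie
in $\m$ for the numerator and in $\O^\times$ for the denominator. So $g$ is
given on $\m$ by a power series to which Lemma \ref{lem:disc} applies.
\end{proof}

\section{Preimages of an invariant curve}\label{sec:curve}

The following lemma is purely geometric and holds over any algebraically closed
field.

\begin{lemma}\label{lem:key}
Let $f,g\colon\P^1\longrightarrow\P^1$ be non-constant morphisms. Let
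$C\subset\P^1\times\P^1$ be an irreducible curve, not a vertical line, with
$(f\times g)(C)\subset C$. If the orbit of $(x,y)$ under $f\times g$ meets $C$,
then there is a point $(x,y')\in C$ such that $y$ and $y'$ merge under $g$.
\end{lemma}

\begin{proof}
For $n\geq0$, put
\[
C_n=(\id\times g^n)(C).
\]
This is an irreducible curve and is not a vertical line. Let $H_n$ be an
irreducible bihomogeneous form defining it, and let $\delta_n$ be the degree of
$H_n$ in the second pair of variables. Fix $m$ for which $\delta_m$ is smallest.
We claim that
\begin{equation}\label{eq:key}
(f^n\times\id)^{-1}(C_m)=C_{m+n}\qquad\text{for all $n\geq0$.}
\end{equation}
The left-hand side is the zero set of the form $H=(f^n\times\id)^*H_m$, which
has degree $\delta_m$ in the second pair of variables. It contains $C_{m+n}$,
because
\[
(f^n\times\id)(C_{m+n})
=(\id\times g^m)\bigl((f\times g)^n(C)\bigr)\subset C_m.
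\]
Hence $H=H_{m+n}R$ for some form $R$. As $\delta_{m+n}\geq\delta_m$, the form $R$
involves only the first pair of variables. If it had a zero $a\in\P^1$, then
$C_m$ would contain the vertical line $\{f^n(a)\}\times\P^1$. So $R$ is a
non-zero constant, which proves \eqref{eq:key}.

Now suppose $(f^n(x),g^n(y))\in C$. Then $(f^n(x),g^{m+n}(y))\in C_m$, and
\eqref{eq:key} gives $(x,g^{m+n}(y))\in C_{m+n}$. By the definition of
$C_{m+n}$, there is $(x,y')\in C$ with $g^{m+n}(y')=g^{m+n}(y)$.
\end{proof}

\begin{example}
Let $f(z)=g(z)=z^2$ and let $C$ be the curve $x=y^2$. The rational point
$(-4,2)$ maps to $(16,4)\in C$, and the only choices for $y'$ are
$\pm2\sqrt{-1}$. This is why we need cancellation for points of bounded degree,
even when $d=1$ in Theorem \ref{main:A}.
\end{example}

\section{Preimages Question on
\texorpdfstring{$\P^1\times\P^1$}{P1 x P1}}\label{sec:P1P1}

\begin{theorem}[Theorem \ref{main:A}]\label{thm:P1P1}
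Let $K$ be a finitely generated extension of $\Q$, let $\f$ be a surjective
$K$-endomorphism of $X=\P^1_K\times\P^1_K$, and let $Y\subset X$ be a
$\f$-invariant closed subscheme. Then PIQ holds for $(\f,Y)$ in every degree
$d\geq1$.
\end{theorem}

\begin{proof}
{\bf Step 1.}
We first make the usual reduction to the case where $\f=f\times g$ and $Y$ is
irreducible.

A morphism $X\longrightarrow\P^1$ pulls $\O_{\P^1}(1)$ back to a line bundle
$\O_X(a,b)$ of self-intersection $2ab=0$, so it factors through one of the two
projections. As $\f$ is surjective, its two components factor through different
projections. Hence $\f^2$ is a product of two non-constant self-morphisms of
$\P^1_K$.

We may assume $Y\neq\emptyset$. The descending chain of closed sets $\f^n(Y)$
stabilizes at some $Y'\subset Y$ with $\f(Y')=Y'$, and $\f$ permutes the
irreducible components $Y_1,\dots,Y_l$ of $Y'$. Choose an even $q\geq2$ with
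$\f^q(Y_i)=Y_i$ for all $i$. If the $\f$-orbit of a point meets $Y$, then its
$\f^q$-orbit meets some $Y_i$. So if PIQ holds in degree $d$ for each
$(\f^q,Y_i)$, with constant $s_i$, then it holds for $(\f,Y)$ with
$s_0=q\max_is_i$. Finally, $X(K,d)\subset X(K',d)$ for every finite extension
$K'$ of $K$, so we may enlarge $K$ until all $Y_i$ are defined over it.

\smallskip
{\bf Step 2.}
Now let $\f=f\times g$, and let $Y$ be irreducible and defined over $K$. The
case $Y=X$ is trivial. Let $(x,y)\in X(K,d)$ be a point whose orbit meets $Y$.

\smallskip
{\bf Case 1.} Suppose $Y$ is a point $(a,b)$. It is $K$-rational and fixed, so
$x$ merges with $a$ under $f$, and $y$ merges with $b$ under $g$. By
Proposition \ref{prop:cancel}, we have $\f^N(x,y)=(a,b)$ for some $N$
independent of $(x,y)$.

\smallskip
{\bf Case 2.} Suppose $Y$ is a curve. Exchanging the factors if necessary, we
may assume that it is not a vertical line. Let $H$ be a form over $K$ defining
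$Y$, of degree $\delta$ in the second pair of variables. Let $N$ be the constant
given by Proposition \ref{prop:cancel} for $g$ on $\P^1(K,d\delta)$.

By Lemma \ref{lem:key}, there is $(x,y')\in Y$ such that $y$ and $y'$ merge under
$g$. The point $y'$ is a zero of $H(x,\cdot)$, a non-zero binary form of degree
$\delta$ over $K(x)$. Thus $y,y'\in\P^1(K,d\delta)$, and so $g^N(y)=g^N(y')$.
We conclude that
\[
\f^N(x,y)=\f^N(x,y')\in Y. \qedhere
\]
\end{proof}

\begin{remark}
Finite generation of $K$ was used only to obtain a $p$-adic embedding with good
reduction, and nothing else was required of $p$. The proof therefore also
applies when $K$ is a finite extension of $\Q_p$ and $\f=f\times g$ with $f,g$ of
good reduction. In particular, the assumption in \cite[Proposition 9.2]{MS} that
$p$ divides no ramification index can be dropped.
\end{remark}

\section{Preimages Question on
\texorpdfstring{$(\P^1)^r$}{products of projective lines}}\label{sec:P1r}

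With more factors, the projection of $Y$ may have some infinite fibers. We deal
with these by induction.

\begin{theorem}[Theorem \ref{main:B}]\label{thm:P1r}
Let $K$ be a finitely generated extension of $\Q$, let $\f$ be a surjective
$K$-endomorphism of $X=(\P^1_K)^r$, and let $Y\subset X$ be a $\f$-invariant
closed subscheme. Then PIQ holds for $(\f,Y)$ in every degree $d\geq1$.
\end{theorem}

\begin{proof}
We use induction on $\dim Y$, for all $K$, $\f$, and $d$ at once, starting from
the trivial case $Y=\emptyset$. The class of $\O_X(a_1,\dots,a_r)$ has square
zero only if at most one $a_i$ is non-zero. So Step 1 above applies, with
$\f^{r!}$ in place of $\f^2$. We may thus assume that
$\f=f_1\times\dots\times f_r$ and that $Y$ is irreducible and defined over $K$.

After permuting the factors, we can write $X=S\times T$, where
$S=(\P^1)^{\dim Y}$ and the projection $Y\longrightarrow S$ is surjective, hence
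generically finite. Write $\f=f\times g$ accordingly. Put
$Y_n=(\id\times g^n)(Y)$, let $\delta_n$ be the number of points in a general
fiber of $Y_n\longrightarrow S$, and fix $m$ for which $\delta_m$ is smallest.

As in Lemma \ref{lem:key}, the set $Z=(f^n\times\id)^{-1}(Y_m)$ contains
$Y_{m+n}$. A general fiber of $Z\longrightarrow S$ has
$\delta_m\leq\delta_{m+n}$ points, so $Z$ and $Y_{m+n}$ agree over a dense open
subset of $S$. Since $f^n\times\id$ is finite and flat, every irreducible
component of $Z$ maps onto $Y_m$, and hence dominates $S$. Therefore
$Z=Y_{m+n}$, which is the analogue of \eqref{eq:key}.

Let $P=(x,y)\in X(K,d)$ be a point whose orbit meets $Y$. The last paragraph of
the proof of Lemma \ref{lem:key} now yields a point $Q=(x,y')\in Y$ that merges
with $P$ under $\f$.

Let $W\subset Y$ be the set of points that are not isolated in their fiber over
$S$. It is closed by upper semicontinuity of fiber dimension, it is defined over
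$K$, and $W\neq Y$. It is also invariant, because $\f$ is finite and maps fibers
into fibers. If $Q\in W$, then the orbit of $P$ meets $W$. By induction, $P$
enters $W\subset Y$ within a number of steps independent of $P$.

Suppose $Q\notin W$. The fibers of $Y\longrightarrow S$ are cut out by
specializing a fixed finite list of forms. By B\'ezout's inequality, the number
of isolated points in a fiber is at most a constant $\delta$. The conjugates of
$Q$ over $K(x)$ are isolated points of the fiber over $x$, so
$Q\in X(K,d\delta)$. Proposition \ref{prop:cancel}, applied to each $f_i$ on
$\P^1(K,d\delta)$, gives $N$ independent of $P$ with $\f^N(P)=\f^N(Q)\in Y$.
\end{proof}

\end{document}
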